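\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
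\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Joint weak error expansion for McKean-Vlasov SDEs]{Joint weak error expansion in the time-step and the number of particles for McKean-Vlasov stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jourdain and Le \cite{JL} expanded in powers of the time-step the error of the Euler-Maruyama scheme of a McKean-Vlasov equation, measured by a smooth functional of the law. Their scheme involves exact marginal laws. We treat the scheme that is actually simulated, with $n$ steps and $N$ particles, and prove that its weak error has a joint expansion in powers of $1/n$ and $1/N$ to every order, with no relation between $n$ and $N$. Under H\"ormander's condition, the functional needs no regularity in the space variables and the expansion holds in total variation. For a contractive drift and an additive noise, it is uniform in the time horizon. The proof does not use the master equation. It relies on the smoothness of the particle system with respect to weights given to the particles.
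\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $T>0$ and $\T\coloneqq[0,T]$. We are given independent $d$-dimensional Brownian motions $\{B^i\}_{i\ge1}$ and, independently of them, i.i.d.\ random vectors $\{X_0^i\}_{i\ge1}$ with law $\nu$. Let $\sP_\infty$ be the set of probability measures on $\R^d$ with finite moments of all orders. For
\[
b\colon\T\times\R^d\times\sP_\infty\to\R^d,\qquad \sigma\colon\T\times\R^d\times\sP_\infty\to\R^d\otimes\R^d,
\]
the McKean-Vlasov SDE reads
\begin{equation}\label{eq:mkv}
X_t=X_0^1+\int_0^tb(s,X_s,\mu_s)\dd s+\int_0^t\sigma(s,X_s,\mu_s)\dd B^1_s,\qquad \mu_s=\operatorname{Law}(X_s).
\end{equation}
Our coefficients will be Lipschitz in $(x,\mu)$, so that \eqref{eq:mkv} is well posed \cite{Sz,CD}.

Let $h\coloneqq T/n$, $t_k\coloneqq kh$ and $\tau_t\coloneqq h\lfloor t/h\rfloor$. The Euler-Maruyama scheme with $n$ steps and $N$ particles is
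\begin{equation}\label{eq:scheme}
\begin{dcases}
X^{i,n,N}_t=X_0^i+\int_0^tb(\tau_s,X^{i,n,N}_{\tau_s},\mu^{n,N}_{\tau_s})\dd s+\int_0^t\sigma(\tau_s,X^{i,n,N}_{\tau_s},\mu^{n,N}_{\tau_s})\dd B^i_s,\\
\mu^{n,N}_t\coloneqq\frac1N\sum_{i=1}^N\delta_{X^{i,n,N}_t}.
\end{dcases}
\end{equation}
Both parameters may be infinite. If $n=\infty$, we set $\tau_t\coloneqq t$. If $N=\infty$, we set $\mu_t^{n,\infty}\coloneqq\operatorname{Law}(X_t^{1,n,\infty})$, and the particles are i.i.d. For a functional $\cU\colon\sP_\infty\to\R$, we study
\[
\cE(n,N)\coloneqq\E[\cU(\mu_T^{n,N})],\qquad\text{so that}\quad \cE(\infty,\infty)=\cU(\mu_T).
\]

Jourdain and Le \cite{JL} proved that $\cE(n,\infty)$ can be expanded in powers of $1/n$ when $(b,\sigma,\cU)$ are smooth and bounded together with all their derivatives. They left aside the approximation of $\mu^{n,\infty}$ by particles. Our main result, Theorem~\ref{thm:main}, gives constants $C_{i,j}$ such that, for every $m$,
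\begin{equation}\label{eq:main}
\cE(n,N)=\sum_{i+j\le m}\frac{C_{i,j}}{n^iN^j}+\mathcal O\Big(\Big(\frac1n+\frac1N\Big)^{m+1}\Big),\qquad C_{0,0}=\cU(\mu_T).
\end{equation}
This holds for smooth $\cU$ without any ellipticity. Under H\"ormander's condition, it also holds for functionals such as $g(\int\phi\dd\mu^{\otimes k})$ with $g$ smooth and $\phi$ merely measurable.

We now describe earlier work. For standard SDEs and $\cU(\mu)=\int\phi\dd\mu$, the expansion in $1/n$ is due to Talay and Tubaro \cite{TT} for smooth $\phi$. Bally and Talay \cite{BT} obtained it for bounded measurable $\phi$ under a hypoellipticity condition. For McKean-Vlasov SDEs, the known expansions concern one parameter at a time. Besides \cite{JL}, Chassagneux, Szpruch and Tse \cite{CST} expanded $\cE(\infty,N)$ in powers of $1/N$ for smooth data. Still in continuous time, the marginal densities were expanded to first order under uniform ellipticity in \cite{CF}, and to every order in \cite{HR} for an additive noise on the torus.

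When both parameters are finite, the bound $\mathcal O(1/n+1/N)$ was proved for smooth data in \cite{BJ,ST,FS}. For H\"older coefficients and functionals, under uniform ellipticity, Frikha and Song \cite{FS} obtained an order at most $1/2$ in time. Yin and Sun \cite{YS} recently obtained the order $1/2$ for the density of $\mu_T^{n,\infty}$, also under uniform ellipticity. These two results require less regularity of the coefficients than ours. Weak errors that are uniform in time are studied in \cite{DT,BS} for the particle approximation and in \cite{CRSW} for the time discretization. We know of no earlier joint expansion, even at first order.

The contributions of this paper are the following.
\begin{itemize}
\item We prove \eqref{eq:main} in any dimension, for coefficients with linear growth and functionals with polynomial growth. For smooth $\cU$, the expansion in each parameter is uniform in the other one (Theorem~\ref{thm:sep}). This contains the main theorem of \cite{JL}. It does not rest on the regularity of the master PDE, whose proof in \cite{JL} is written in two one-dimensional settings.
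\item We remove all spatial regularity of $\cU$ as soon as the Malliavin matrix of the limit $X_T$ is non-degenerate. Nothing is assumed about the non-degeneracy of the scheme. Remark~\ref{rem:sharp} shows that the assumptions on $\nu$, on $\cU$ and on the Malliavin matrix cannot be weakened to any finite order.
\item We show that \eqref{eq:main} is uniform in $T$ when $\sigma$ is constant and $b$ is contractive (Theorem~\ref{thm:long}). We do not treat long times without contractivity.
\end{itemize}

The expansion in $1/N$ comes from an elementary lemma on symmetric functions of the weights of the particles (Lemma~\ref{lem:sym}). Viewing a statistic as a function of such weights is familiar from the jackknife \cite{Ef}. The other tools have known sources. Measuring the derivatives of the Kolmogorov equation of the particle system in $\ell^1$ norms is an idea of Haji-Ali, Hoel and Tempone \cite{HHT}; see also \cite{CRSW}. The expansion in $1/n$ follows the matching argument of Gragg \cite{Gr}. Lemma~\ref{lem:poly} is a variant of Campanato's argument \cite{Ca}. The localization of the Malliavin matrix goes back to \cite{BT}, and Proposition~\ref{prop:reg} is a regularization lemma in the spirit of \cite{BCP}, with polynomial dependence on the dimension.

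We use the following conventions.
\begin{itemize}
\item $\N^*\coloneqq\N\setminus\{0\}$, $\Nb\coloneqq\N^*\cup\{\infty\}$, $1/\infty\coloneqq0$ and $\ii{1,N}\coloneqq\{1,\dots,N\}$.
\item $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm, $\|\cdot\|_p$ is the norm of $L^p(\Pb)$, and $\sW_p$ is the Wasserstein distance. We set $\jb x\coloneqq1+|x|$ and $M_r(\mu)\coloneqq\int\jb x^r\dd\mu(x)$.
\item For $x\in(\R^d)^N$, $\partial_j$ is the gradient in $x_j$. For $J\in\ii{1,N}^l$, $\partial_J\coloneqq\partial_{j_1}\cdots\partial_{j_l}$.
\item Given $q\in\N^*$, the Richardson weights $\alpha_1,\dots,\alpha_q$ are defined by $\sum_l\alpha_l=1$ and $\sum_l\alpha_ll^{-j}=0$ for $1\le j<q$.
\item $C$ is a constant that may change from line to line. It never depends on $n$, on $N$, on the weights or on the label of a particle.
\end{itemize}

\section{Calculus on $\sP_\infty$}\label{sec:calc}

\subsection{Linear functional derivatives}

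A function $g(t,y,\mu)$, with $y$ in a Euclidean space, has \emph{polynomial growth} if $|g(t,y,\mu)|\le C(\jb y^r+M_r(\mu))$ for some $C$ and $r$.

\begin{definition}\label{def:class}
A function $f(t,y,\mu)$ is of class $\sB$ if there are measurable functions $\delta^pf(t,y,\mu;v)$ of polynomial growth, with $p\in\N$ and $v\in(\R^d)^p$, such that $\delta^0f=f$ and
\begin{equation}\label{eq:flat}
\delta^pf(t,y,\mu';v)-\delta^pf(t,y,\mu;v)=\int_0^1\!\!\int\delta^{p+1}f\big(t,y,\mu+u(\mu'-\mu);v,z\big)\dd(\mu'-\mu)(z)\dd u .
\end{equation}
It is of class $\sS$ if, in addition, each $\delta^pf$ is $C^\infty$ in $(t,y,v)$ and all its partial derivatives have polynomial growth.
\end{definition}

The class $\sB$ involves no regularity in space. It contains $g(\int\phi\dd\mu^{\otimes k})$ when $\phi$ is measurable, $g$ is smooth, and $\phi$ and the derivatives of $g$ have polynomial growth.

If $f$ is of class $\sS$, so are the partial derivatives of each $\delta^pf$, as one sees by differentiating \eqref{eq:flat}. Moreover, for some $r$,
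\begin{equation}\label{eq:lip}
|f(t,y,\mu)-f(t,y,\mu')|\le C\big(\jb y^r+M_r(\mu)+M_r(\mu')\big)\sW_2(\mu,\mu').
\end{equation}
The class $\sM_b^\infty$ of \cite{JL} consists of the functions on $\T\times\R^d\times\sP_2(\R^d)$ that are bounded and Lipschitz together with all their derivatives in time, in space and in the sense of Lions. It is contained in $\sS$, with $\nabla_{v_1}\cdots\nabla_{v_p}\delta^pf=\partial_\mu^pf$; see \cite[Section 5.4.1]{CD} and \cite[Section 2.1]{CST}.

Our standing assumption is
\begin{itemize}
\item[\textbf{(A)}] $\nu\in\sP_\infty$, the entries of $b$ and $\sigma$ are of class $\sS$, and $\nabla_xb$, $\nabla_x\sigma$, $\nabla_v\delta b$, $\nabla_v\delta\sigma$ are bounded.
\end{itemize}
In particular, $b$ and $\sigma$ are Lipschitz in $(x,\mu)$ for the distance $\sW_1$.

\subsection{Weighted particle systems}

Let $S_N\coloneqq\{w\in[0,1]^N;\sum_iw_i=1\}$ and $\mathbf u_N\coloneqq(\frac1N,\dots,\frac1N)$. For $w\in S_N$ and $x\in(\R^d)^N$, let $\mu_x^w\coloneqq\sum_iw_i\delta_{x_i}$. A \emph{direction} is a vector $\zeta\in\R^N$ with $\sum_i\zeta_i=0$ and $\sum_i|\zeta_i|\le2$. We write $\partial_\zeta$ for the derivative in $w$ along $\zeta$. Smooth functions on $S_N$ are smooth up to the boundary.

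For a function $f$ on $\T\times(\R^d)^N$ and $k,r\in\N$, we set
\begin{align*}
[f]_r&\coloneqq\inf\Big\{\sum_{l=1}^Nc_l\,;\ c_l\ge0\text{ and }|f(t,x)|\le\sum_{l=1}^Nc_l\jb{x_l}^r\text{ for all }(t,x)\Big\},\\
\|f\|_{k,r}&\coloneqq\sum_{2a+l\le k}\ \sum_{J\in\ii{1,N}^l}[\partial_t^a\partial_Jf]_r .
\end{align*}
Thus $[f]_0$ is the supremum norm. By Young's inequality, $[fg]_{r+r'}\le[f]_r[g]_{r'}$. Hence
\begin{equation}\label{eq:alg}
\|fg\|_{k,r+r'}\le C\|f\|_{k,r}\|g\|_{k,r'},\qquad \sum_j\|\partial_jf\|_{k,r}\le\|f\|_{k+1,r}.
\end{equation}
For any random vector $\xi$ in $(\R^d)^N$, we also have
\begin{equation}\label{eq:eval}
\|f(t,\xi)\|_p\le[f]_r\max_l\|\jb{\xi_l}^r\|_p .
\end{equation}
If $F=\{F_N\}_{N\ge1}$ is a family of functions that also depend on $w\in S_N$, we set
\[
\tn F_{k,r}\coloneqq\sup\|\partial_{\zeta_1}\cdots\partial_{\zeta_a}F_N(w,\cdot)\|_{k-a,r}.
\]
The supremum is over $N$, $w$, $a\in\ii{0,k}$ and all directions $\zeta_1,\dots,\zeta_a$.

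\begin{definition}\label{def:obs}
An \emph{observable} is a family of smooth functions $F_N\colon S_N\times(\R^d)^N\to\R$ such that
\begin{itemize}
\item $F_N$ is invariant under simultaneous permutations of $w$ and $x$;
\item $F_{N+1}((w,0),(x,y))=F_N(w,x)$;
\item for every $k$, there is $r$ with $\tn F_{k,r}<\infty$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:proj}
Let $f(t,x,\mu)$ be of class $\sS$ and $f_i(t,w,x)\coloneqq f(t,x_i,\mu_x^w)$. Then $f_i$ is smooth, and for every $k$ there is $r$ such that $\tn{f_i}_{k,r}\le C$. If $f$ is of class $\sM_b^\infty$, then $\|f_i(\cdot,w,\cdot)\|_{k,0}\le C$.
\end{lemma}

In particular, $\cU(\mu_x^w)$ is an observable when $\cU$ is of class $\sS$. Under (A), we also have
\begin{equation}\label{eq:row}
|\partial_jb_i|+|\partial_j\sigma_i|\le C(\mathbf 1_{i=j}+w_j).
\end{equation}

For $w\in S_N$, let $X^{n,w}=(X^{i,n,w})_{i\le N}$ solve
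\begin{equation}\label{eq:weighted}
\mathrm dX^i_t=b_i(\tau_t,w,X_{\tau_t})\dd t+\sigma_i(\tau_t,w,X_{\tau_t})\dd B^i_t
\end{equation}
with initial condition $(X_0^i)_{i\le N}$. For $w=\mathbf u_N$, this is \eqref{eq:scheme}. When $n=\infty$, we denote by $X^{s,x}$ the solution of \eqref{eq:weighted} started from $x$ at time $s$. Let $\rD$ be the Malliavin derivative with respect to $\{B^i\}_{i\ge1}$, the initial conditions being treated as parameters, and let $\rD^*$ be its adjoint.

\begin{lemma}\label{lem:est}
Assume \textup{(A)}. Let $p\ge2$, $k\in\N^*$ and $0\le s\le t\le T$.
\begin{enumerate}
\item $\|X_t^{i,n,w}\|_p\le C$ and $\|\jb{X_t^{i,s,x}}\|_p\le C(\jb{x_i}+\sum_jw_j\jb{x_j})$.
\item If $n<\infty$, then $\|\partial_{\zeta_1}\cdots\partial_{\zeta_k}X_t^{i,n,w}\|_p\le C$ for all directions $\zeta_1,\dots,\zeta_k$.
\item Let $c_J^i(x)\coloneqq\sup_{s\le t}\|\partial_JX_t^{i,s,x}\|_p$. There is $r$ such that $\sum_{J\in\ii{1,N}^k}[c_J^i]_r\le C$. If $b$ and $\sigma$ are of class $\sM_b^\infty$, one can take $r=0$.
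\item For all $n,N\in\Nb$, we have $\|X_t^{i,n,N}\|_p+\|\rD^kX_t^{i,n,N}\|_p\le C$ and
\[
\|X_t^{i,n,N}-X_t^{i,\infty,N}\|_p\le Cn^{-1/2},\qquad\|X_t^{i,n,N}-X_t^{i,n,\infty}\|_p\le CN^{-1/(d+2)}.
\]
\end{enumerate}
\end{lemma}

\subsection{Non-degeneracy}

Let $\gamma_T$ be the Malliavin matrix of the solution $X_T$ of \eqref{eq:mkv}. For irregular functionals, we assume
\begin{itemize}
\item[\textbf{(N)}] $\gamma_T$ is almost surely invertible and $\E[|\gamma_T^{-1}|^p]<\infty$ for every $p$.
\end{itemize}

For $j\in\ii{1,d}$, let $V_j(t,x)$ be the $j$-th column of $\sigma(t,x,\mu_t)$. Let $V_0\coloneqq b(t,x,\mu_t)-\frac12\sum_j\nabla V_j\,V_j$ and $[V,W]\coloneqq\nabla W\,V-\nabla V\,W$. We set $\mathcal V_0\coloneqq\{V_1,\dots,V_d\}$ and
\[
\mathcal V_{k+1}\coloneqq\mathcal V_k\cup\big\{[V_j,V],\ \partial_tV+[V_0,V]\,;\ V\in\mathcal V_k,\ j\in\ii{1,d}\big\}.
\]
The next lemma is Malliavin's form of H\"ormander's theorem.

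\begin{lemma}\label{lem:hor}
Assume \textup{(A)}. Then the fields $V_j$ are smooth in $(t,x)$. Suppose that there are $k\in\N$ and $c>0$ such that $\sum_{V\in\mathcal V_k}(\xi\cdot V(0,x))^2\ge c|\xi|^2$ for all $\xi\in\R^d$ and $x\in\operatorname{supp}\nu$. Then \textup{(N)} holds.
\end{lemma}

The case $k=0$ covers uniform ellipticity. The case $k=1$ covers the kinetic equation $\mathrm dY=Z\dd t$, $\mathrm dZ=\tilde b(t,Y,Z,\mu_t)\dd t+\mathrm dB$.

The three lemmas of this section are proved in Section~\ref{sec:aux}.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume \textup{(A)} and one of the following conditions:
\begin{enumerate}
\item[(i)] $\cU$ is of class $\sS$;
\item[(ii)] $\cU$ is of class $\sB$ and \textup{(N)} holds.
\end{enumerate}
Then there are real constants $\{C_{i,j}\}_{i,j\in\N}$, with $C_{0,0}=\cU(\mu_T)$, such that for every $m\in\N$,
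\[
\Big|\cE(n,N)-\sum_{i+j\le m}\frac{C_{i,j}}{n^iN^j}\Big|\le C\Big(\frac1n+\frac1N\Big)^{m+1}\qquad\text{for all }n,N\in\Nb .
\]
In case \textup{(ii)}, $C$ depends on $\cU$ only through the growth bounds of the functions $\delta^p\cU$.
\end{theorem}

In the smooth case, one parameter may be kept fixed.

\begin{theorem}\label{thm:sep}
Assume \textup{(A)} and that $\cU$ is of class $\sS$. There are bounded functions $A_i,A'_j\colon\Nb\to\R$ such that, for every $m\in\N$ and all $n,N\in\Nb$,
\begin{gather}
\Big|\cE(n,N)-\sum_{i\le m}\frac{A_i(N)}{n^i}\Big|\le\frac C{n^{m+1}},\qquad
\Big|\cE(n,N)-\sum_{j\le m}\frac{A_j'(n)}{N^j}\Big|\le\frac C{N^{m+1}},\label{eq:sep}\\
|\cE(n,N)-\cE(n,\infty)-\cE(\infty,N)+\cE(\infty,\infty)|\le\frac C{nN}.\label{eq:mixed}
\end{gather}
The first inequality in \eqref{eq:sep} also holds when $(b,\sigma,\cU)$ are of class $\sM_b^\infty$ and $\nu$ only has a finite second moment.
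\end{theorem}

The last statement with $N=\infty$ is the main theorem of \cite{JL}. Bounds of the type \eqref{eq:mixed} are used in multi-index Monte Carlo methods \cite{HT}.

\begin{theorem}\label{thm:long}
Assume \textup{(A)}, that $\sigma$ is constant, that $b$ does not depend on time, and that for some $\lambda>\lambda'\ge0$,
\[
\xi\cdot(\nabla_xb)\xi\le-\lambda|\xi|^2,\qquad|(\nabla_v\delta b)\xi|\le\lambda'|\xi|\qquad\text{for all }\xi\in\R^d.
\]
Suppose either that $\cU$ is of class $\sS$, or that $\cU$ is of class $\sB$ and the moments in \textup{(N)} are bounded uniformly in $T\ge1$. The latter bound holds when $\sigma$ is invertible. Then there are $h_0>0$ and bounded functions $C_{i,j}\colon[1,\infty)\to\R$ such that, for every $m\in\N$,
\[
\Big|\cE(n,N)-\sum_{i+j\le m}C_{i,j}(T)\frac{h^i}{N^j}\Big|\le C\Big(h+\frac1N\Big)^{m+1}
\]
for all $T\ge1$ and $n,N\in\Nb$ with $h=T/n\le h_0$. The constant $C$ does not depend on $T$.
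\end{theorem}

\begin{corollary}\label{cor:tv}
Assume \textup{(A)} and \textup{(N)}. Fix $k\in\N^*$ and let $\rho^{n,N}$ be the law of $(X_T^{i,n,N})_{i\le k}$. There are finite signed measures $\rho_{i,j}$, with $\rho_{0,0}=\mu_T^{\otimes k}$, such that for every $m\in\N$ and all $n,N\in\Nb$ with $N\ge k$,
\[
\Big\|\rho^{n,N}-\sum_{i+j\le m}\frac{\rho_{i,j}}{n^iN^j}\Big\|_{\mathrm{TV}}\le C\Big(\frac1n+\frac1N\Big)^{m+1}.
\]
\end{corollary}

\begin{remark}
A single extrapolation removes both errors, since Theorem~\ref{thm:main} gives
\[
\sum_{l=1}^q\alpha_l\,\cE(lR,lR)=\cU(\mu_T)+\mathcal O(R^{-q}).
\]
Suppose that evaluating $(b,\sigma,\cU)$ at an empirical measure has a cost polynomial in $N$. Take $R\approx\varepsilon^{-1/q}$ and average $\varepsilon^{-2}$ independent runs. This yields a root mean square error $\mathcal O(\varepsilon)$ at cost $\mathcal O(\varepsilon^{-2-\eta})$, where $\eta>0$ is as small as we like when $q$ is large.
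\end{remark}

\begin{remark}\label{rem:sharp}
Let $d=1$ and let $q>2$ be an arbitrarily large non-integer. In each of the following examples, one assumption of Theorem~\ref{thm:main} holds only up to an order comparable to $q$, and the expansion fails.
\begin{enumerate}
\item \emph{Moments of $\nu$.} Take $b=\sigma=0$, $\cU(\mu)=\cos(\int x\dd\mu)$, and $\nu$ with density $\frac q2|x|^{-q-1}\mathbf 1_{|x|\ge1}$. The characteristic function $\hat\nu(u)$ is the sum of a smooth function and of $c|u|^q$ with $c\ne0$. So $\cE(n,N)=\hat\nu(1/N)^N$ contains the term $cN^{1-q}$.
\item \emph{Derivatives of $\cU$.} Take $b=0$, $\sigma=1$, $\nu=\delta_0$ and $\cU(\mu)=|\int x\dd\mu|^q$. Then $\cE(n,N)=cN^{-q/2}$ with $c>0$.
\item \emph{Moments of $\gamma_T^{-1}$.} Take $b=2t$, $\sigma=x-t^2$, $\nu([0,u])=u^q$ for $u\in[0,1]$, and $\cU(\mu)=\mu((-\infty,T^2])$. Then $X_t=t^2+X_0e^{B_t-t/2}$, so $\cU(\mu_T)=0$. Moreover, $\gamma_T=T(X_T-T^2)^2$ has negative moments of every order below $q/2$. For the scheme, $Z_k\coloneqq X^{1,n,N}_{t_k}-t_k^2$ satisfies $Z_{k+1}=Z_k(1+\Delta_k)-h^2$, where $\Delta_k$ is the Brownian increment. The event $\{\max_k|\Delta_k|\le\frac12\}$ has an exponentially small complement. On this event, $Z_n\le0$ if and only if
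\[
X_0\le h\Sigma_n,\qquad\Sigma_n\coloneqq h\sum_{k<n}\prod_{l\le k}(1+\Delta_l)^{-1}.
\]
On the same event, $\Sigma_n$ has bounded moments, and it converges in probability to $\Sigma\coloneqq\int_0^Te^{t/2-B_t}\dd t$. Hence $\cE(n,N)\sim\E[\Sigma^q]h^q$.
\end{enumerate}
\end{remark}

The proofs rely on the five statements below. For an observable $F$ and finite $n,N$, we set
\[
\cE_F(n,N)\coloneqq\E\big[F_N\big(\mathbf u_N,(X_T^{i,n,N})_{i\le N}\big)\big].
\]

\begin{proposition}\label{prop:time}
Assume \textup{(A)} and let $m,r\in\N$. For every observable $F$ and $N\in\N^*$, there are numbers $A_0,\dots,A_m$ such that, for all $n\in\N^*$,
\[
\max_i|A_i|+n^{m+1}\Big|\cE_F(n,N)-\sum_{i\le m}\frac{A_i}{n^i}\Big|\le C\|F_N(\mathbf u_N,\cdot)\|_{4m+4,r}.
\]
The constant $C$ does not depend on $F$. If $r=0$ and $(b,\sigma)$ are of class $\sM_b^\infty$, no moment of $\nu$ is needed.
\end{proposition}

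\begin{proposition}\label{prop:part}
Assume \textup{(A)} and let $m,r\in\N$. For every observable $F$ and $n\in\N^*$, there are numbers $A'_0,\dots,A'_m$ such that, for all $N\in\N^*$,
\[
\max_j|A'_j|+N^{m+1}\Big|\cE_F(n,N)-\sum_{j\le m}\frac{A'_j}{N^j}\Big|\le C\tn F_{2m+2,r}.
\]
The constant $C$ does not depend on $F$.
\end{proposition}

Suppose that $\cE_F$ is extended to $\Nb^2$ and is continuous at infinity in each variable. Then both propositions hold for all $n,N\in\Nb$. Indeed, the coefficients are bounded, so we can pass to the limit along a subsequence.

For $K\in\N^*$ and $y\in(\R^d)^K$, let $G_K(y)\coloneqq\cU(\frac1K\sum_k\delta_{y_k})$. We define the Bernstein polynomial $\mathrm B_K\cU(\mu)\coloneqq\int G_K\dd\mu^{\otimes K}$. The next lemma is a form of the expansion for i.i.d.\ samples in \cite{CST}.

\begin{lemma}\label{lem:bern}
Let $\cU$ be of class $\sB$ and $q\in\N^*$. There is $r$ such that, for all $\mu\in\sP_\infty$ and $K\in\N^*$,
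\[
\Big|\cU(\mu)-\sum_{l=1}^q\alpha_l\,\mathrm B_{lK}\cU(\mu)\Big|\le CM_r(\mu)K^{-q}.
\]
\end{lemma}

Let $\{Z_i\}_{i\ge1}$ be standard Gaussian vectors in $\R^d$, independent of each other and of everything else. We set $\kappa\coloneqq12(d+2)$.

\begin{proposition}\label{prop:reg}
Assume \textup{(A)} and \textup{(N)}, and let $q,r\in\N^*$. Let $R\ge qd$ and $s\coloneqq R^{-14}$. Let $n,N\in\Nb$ be at least $R^\kappa$, and let $K\le\min(qR,N)$. Set $Y\coloneqq(X_T^{i,n,N})_{i\le K}$ and $Z\coloneqq(Z_i)_{i\le K}$. For every measurable $G\colon(\R^d)^K\to\R$ with $[G]_r<\infty$,
\[
\Big|\E[G(Y)]-\sum_{l=1}^q\alpha_l\,\E\big[G(Y+\sqrt{s/l}\,Z)\big]\Big|\le C[G]_rR^{-q}.
\]
The constant $C$ does not depend on $R$, $K$ or $G$.
\end{proposition}

The last ingredient turns approximations in each variable into a joint expansion.

\begin{lemma}\label{lem:poly}
Let $\theta\ge1$, $\varrho\ge2$ and $\eta_k\coloneqq\varrho^{-k}$. Let $\Lambda\coloneqq\{(\theta/n,1/N);n,N\in\Nb\}$, $\Lambda_k\coloneqq\Lambda\cap[0,\eta_k]^2$ and $a\colon\Lambda\to\R$. Suppose that, for every $m\in\N$, there are $q,k_0,C_0$ with the following properties. First, $|a|\le C_0$ on $\Lambda_{k_0}$. Second, for each $k\ge k_0$, there are functions $P_k,P_k'$ such that $P_k(\cdot,z)$ and $P_k'(y,\cdot)$ are polynomials of degree less than $q$ and
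\[
|a-P_k|+|a-P_k'|\le C_0\eta_k^{m+3/2}\quad\text{on }\Lambda_k .
\]
Then there are constants $C_{i,j}$ such that, for every $m$,
\[
\Big|a(y,z)-\sum_{i+j\le m}C_{i,j}y^iz^j\Big|\le C(y+z)^{m+1}\quad\text{on }\Lambda_{k_0}.
\]
Both $C$ and $\max_{i+j\le m}|C_{i,j}|$ are bounded in terms of $(m,q,k_0,C_0,\varrho)$ only.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sep}]
By polynomial growth and Lemma~\ref{lem:est}(4), $\cE$ is bounded. So it suffices to prove the joint expansion for large $n$ and $N$.

\emph{Step 1: smooth functionals.} Let $\cU$ be of class $\sS$. By Lemma~\ref{lem:proj}, $F_N(w,x)\coloneqq\cU(\mu_x^w)$ is an observable, and $\cE=\cE_F$ for finite $n,N$. By \eqref{eq:lip}, Lemma~\ref{lem:est}(4) and the law of large numbers, $\cE$ is continuous at infinity in each variable. Propositions~\ref{prop:time} and \ref{prop:part} then give \eqref{eq:sep}. The coefficients do not depend on $m$, by uniqueness of asymptotic expansions. Lemma~\ref{lem:poly} with $\theta=1$ and $\varrho=2$ gives case (i) of Theorem~\ref{thm:main}.

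For data of class $\sM_b^\infty$, we use Proposition~\ref{prop:time} with $r=0$. The limit $N\to\infty$ is then justified by the classical propagation of chaos in $\sW_2$, which only needs a second moment.

To prove \eqref{eq:mixed}, we compute $\cE(N,N)-\cE(\infty,N)$ at first order in two ways, by \eqref{eq:sep} and by the joint expansion. This gives $A_1(N)=C_{1,0}+\mathcal O(1/N)$, and we also have $A_1(\infty)=C_{1,0}$. If $n\ge N$, the left-hand side of \eqref{eq:mixed} is therefore at most
\[
\frac{|A_1(N)-A_1(\infty)|}n+\frac C{n^2}\le\frac C{nN}.
\]
The case $n\le N$ is symmetric.

\emph{Step 2: reduction of case \textup{(ii)} to observables.} Fix $m$, and let $q\coloneqq\kappa(m+2)$. Choose $r\ge1$ with $|\cU|\le CM_r$, so that $[G_K]_r\le C$ uniformly in $K$. Let $I_1,I_2,\dots$ be independent uniform indices in $\ii{1,N}$ if $N<\infty$, and let $I_k\coloneqq k$ if $N=\infty$. For $s\in[0,1]$, we set
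\[
\cE_{K,s}(n,N)\coloneqq\E\Big[G_K\Big(\big(X_T^{I_k,n,N}+\sqrt s\,Z_{I_k}\big)_{k\le K}\Big)\Big].
\]
A repeated index receives the same Gaussian vector each time.

Let $R=2^k\ge qd$, $s\coloneqq R^{-14}$ and $n,N\ge R^\kappa$. Since $\cE_{K,0}(n,N)=\E[\mathrm B_K\cU(\mu_T^{n,N})]$, Lemma~\ref{lem:bern} gives
\[
\Big|\cE(n,N)-\sum_l\alpha_l\,\cE_{lR,0}(n,N)\Big|\le CR^{-q}.
\]
Given the indices, $G_{lR}$ is evaluated at a function of at most $qR$ distinct particles, and the seminorm $[\cdot]_r$ of this function is bounded. By exchangeability, Proposition~\ref{prop:reg} applies to it. Hence
\begin{equation}\label{eq:approx}
\Big|\cE(n,N)-\sum_{l,l'=1}^q\alpha_l\alpha_{l'}\,\cE_{lR,s/l'}(n,N)\Big|\le CR^{-q}.
\end{equation}

\emph{Step 3: expansion of $\cE_{K,s}$.} For $s\in(0,1]$ and finite $n,N$, we have $\cE_{K,s}=\cE_F$ with
\[
F_N(w,x)\coloneqq\sum_{I\in\ii{1,N}^K}w_{i_1}\cdots w_{i_K}\,g_I(x),\qquad g_I(x)\coloneqq\E\big[G_K\big((x_{i_k}+\sqrt s\,Z_{i_k})_{k\le K}\big)\big].
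\]
The function $g_I$ depends on at most $K$ of the variables $x_j$. Differentiating the Gaussian kernel, we get $\sum_{J\in\ii{1,N}^l}[\partial_Jg_I]_r\le C(Ks^{-1/2})^l$. Moreover, $\sum_I|\partial_{\zeta_1}\cdots\partial_{\zeta_a}(w_{i_1}\cdots w_{i_K})|\le(2K)^a$. So $F$ is an observable and
\[
\tn F_{j,r}\le C(Ks^{-1/2})^j\quad\text{for every }j,
\]
with $C$ independent of $K$ and $s$. The functions $g_I$ are continuous, and the indices are distinct with probability tending to $1$ as $N\to\infty$. By Lemma~\ref{lem:est}(4), $\cE_{K,s}$ is thus continuous at infinity in each variable.

For the terms in \eqref{eq:approx}, we have $\tn F_{j,r}\le CR^{8j}$. We apply Propositions~\ref{prop:time} and \ref{prop:part} at order $q-1$. The remainders are at most $C(R^{32}/n)^q$ and $C(R^{16}/N)^q$. As $\kappa\ge36$, both are at most $CR^{-q}$.

Let $\varrho\coloneqq2^\kappa$, so that $\eta_k=R^{-\kappa}$ and $R^{-q}=\eta_k^{m+2}$. We have verified the hypothesis of Lemma~\ref{lem:poly} with $\theta=1$, and case (ii) follows. Only the growth bounds of the $\delta^p\cU$ have been used.
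\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Let $G$ be measurable with $|G|\le1$. For a partition $\pi$ of $\ii{1,k}$, let $G_\pi$ be obtained from $G$ by identifying the variables in each block. By exchangeability and inclusion-exclusion,
\[
\int G\dd\rho^{n,N}=\sum_\pi c_\pi\frac{N^{|\pi|}}{N(N-1)\cdots(N-k+1)}\,\E\Big[\int G_\pi\dd(\mu_T^{n,N})^{\otimes|\pi|}\Big],
\]
with universal constants $c_\pi$. The fractions are smooth functions of $1/N$. The functionals are of class $\sB$, with bounds independent of $G$. By Theorem~\ref{thm:main}(ii), $\int G\dd\rho^{n,N}$ has a joint expansion, uniformly in $G$.

Interpolating on small grids, as in the proof of Lemma~\ref{lem:poly}, shows that each coefficient is a limit of finite linear combinations of the values $\int G\dd\rho^{n,N}$, uniformly in $G$. It is therefore the integral of $G$ against a finite signed measure.
\end{proof}

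\subsection{Proof of Proposition~\ref{prop:time}}\label{sec:time}

We fix $N$ and $w=\mathbf u_N$, and write $F$ for $F_N(w,\cdot)$. The symbol $*$ stands for a growth exponent that depends only on the orders involved, on $r$ and on $(b,\sigma)$. When $r=0$ and $(b,\sigma)$ are of class $\sM_b^\infty$, all these exponents can be taken equal to $0$, and \eqref{eq:eval} involves no moment. This will give the last assertion.

\emph{Step 1: the Kolmogorov equation.} Let $\mathrm L\coloneqq\sum_i(b_i\cdot\partial_i+\frac12\sigma_i\sigma_i^\top:\partial_i^2)$. Let $F$ and $g$ be smooth, with derivatives of polynomial growth. The function
\[
u(t,x)\coloneqq\E\Big[F(X_T^{t,x})+\int_t^Tg(s,X_s^{t,x})\dd s\Big]
\]
is smooth, can be differentiated in $x$ under the expectation, and solves $\partial_tu+\mathrm Lu+g=0$ with $u(T,\cdot)=F$; see \cite[Sections 2.8 and 2.9]{Kr}. We claim that
\begin{equation}\label{eq:kolm}
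\|u\|_{k,*}\le C(\|F\|_{k,r}+\|g\|_{k,r}).
\end{equation}

By Lemma~\ref{lem:est}(1), the function $x\mapsto\sup_{t\le s}\|f(s,X_s^{t,x})\|_p$ has a seminorm $[\cdot]_r$ at most $C[f]_r$. By the chain rule and H\"older's inequality,
\[
\big|\partial_J\E[g(s,X_s^{t,x})]\big|\le\sum_{\{J_1,\dots,J_l\}}\ \sum_{I\in\ii{1,N}^l}\|\partial_Ig(s,X_s^{t,x})\|_2\;c_{J_1}^{i_1}(x)\cdots c_{J_l}^{i_l}(x).
\]
Here the first sum runs over the partitions of the positions in $J$, and the functions $c^i_J$ are taken with $p=2k$. We apply $[\cdot]_*$, sum over $J$ by Lemma~\ref{lem:est}(3), and then sum over $I$. The term in $F$ is treated in the same way. This bounds the space derivatives in \eqref{eq:kolm}. The derivatives involving time follow by induction from $\partial_tu=-\mathrm Lu-g$, using \eqref{eq:alg} and Lemma~\ref{lem:proj}.

\emph{Step 2: one step of the scheme.} Let $\mathcal L_{t,x}$ be the operator $\partial_t+\mathrm L$ with its coefficients frozen at $(t,x)$. We set $\mathrm A_lu(t,x)\coloneqq(\mathcal L_{t,x}^lu)(t,x)$, so that $\mathrm A_1=\partial_t+\mathrm L$. By \eqref{eq:alg} and Lemma~\ref{lem:proj},
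\[
\|\mathrm A_lu\|_{k,*}\le C\|u\|_{k+2l,r}.
\]
Write $X$ for the vector of the $N$ particles in \eqref{eq:scheme}. Applying It\^o's formula $\ell$ times on $[t_k,t_{k+1}]$, we get
\begin{multline}\label{eq:onestep}
\E[u(t_{k+1},X_{t_{k+1}})]-\E[u(t_k,X_{t_k})]=\sum_{l=1}^{\ell-1}\frac{h^l}{l!}\E[\mathrm A_lu(t_k,X_{t_k})]\\
+\int_{t_k}^{t_{k+1}}\frac{(t_{k+1}-s)^{\ell-1}}{(\ell-1)!}\E\big[(\mathcal L^\ell_{t_k,X_{t_k}}u)(s,X_s)\big]\dd s .
\end{multline}
By \eqref{eq:eval} and Lemma~\ref{lem:est}(1), the last term is at most $Ch^\ell\|u\|_{2\ell,r}$ in absolute value.

\emph{Step 3: matching.} We define $u_0,\dots,u_m$ recursively by $u_0(T,\cdot)=F$, $u_j(T,\cdot)=0$ for $j\ge1$, and
\begin{equation}\label{eq:match}
\mathrm A_1u_j+\sum_{l=2}^{j+1}\frac1{l!}\mathrm A_lu_{j+1-l}=0 .
\end{equation}
By \eqref{eq:kolm} and induction, $\|u_j\|_{k,*}\le C\|F\|_{k+4j,r}$.

Let $v\coloneqq\sum_{j\le m}h^ju_j$. We apply \eqref{eq:onestep} to each $u_j$ with $\ell=m+2-j$. By \eqref{eq:match}, all the terms of order $h,\dots,h^{m+1}$ cancel. Since $2(m+2-j)+4j\le4m+4$, this leaves
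\[
\big|\E[v(t_{k+1},X_{t_{k+1}})]-\E[v(t_k,X_{t_k})]\big|\le Ch^{m+2}\|F\|_{4m+4,r}.
\]
We sum over $k$ and use $v(T,\cdot)=F$. The result follows with $A_i\coloneqq T^i\,\E[u_i(0,X_0)]$. \qed

\subsection{Proof of Proposition~\ref{prop:part} and Lemma~\ref{lem:bern}}

Both statements follow from the next lemma, which involves no probability.

\begin{lemma}\label{lem:sym}
Let $\Phi_N\colon S_N\to\R$, $N\ge1$, be smooth symmetric functions with $\Phi_{N+1}(w,0)=\Phi_N(w)$. Suppose that, for every $k$,
\[
L_k\coloneqq\sup|\partial_{\zeta_1}\cdots\partial_{\zeta_a}\Phi_N(w)|<\infty,
\]
where the supremum is over $N$, $w$, $a\in\ii{0,k}$ and all directions. Then, for every $m\in\N$, there are $c_0,\dots,c_m$ such that
\[
\max_j|c_j|+N^{m+1}\Big|\Phi_N(\mathbf u_N)-\sum_{j\le m}\frac{c_j}{N^j}\Big|\le CL_{2m+2}\qquad\text{for all }N\ge1.
\]
The constant $C$ depends only on $m$.
\end{lemma}

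\begin{proof}
\emph{Step 1: adding a reservoir.} For $k\in\N$, $M\ge1$ and $z\in[0,1]^k$ with $|z|_1\coloneqq\sum_iz_i\le1$, let
\[
\psi_k^M(z)\coloneqq\Phi_{k+M}\Big(z_1,\dots,z_k,\frac{1-|z|_1}M,\dots,\frac{1-|z|_1}M\Big).
\]
The derivative in $z_i$ is the average over $j\in\ii{1,M}$ of the derivatives along $e_i-e_{k+j}$, where $(e_i)$ is the canonical basis. So the partial derivatives of order $a$ of $\psi_k^M$ are bounded by $L_a$. By the Arzel\`a-Ascoli theorem and a diagonal extraction in $M$, we may assume that $\psi_k^M\to\psi_k$ with all derivatives, for every $k$. The limits are symmetric and satisfy
\[
\psi_{k+1}(z,0)=\psi_k(z),\qquad\psi_N(\mathbf u_N)=\Phi_N(\mathbf u_N).
\]

Suppose that $z_i=0$. The weights of $i$ and $k+j$ then differ by at most $1/M$. By symmetry, the derivative along $e_i-e_{k+j}$ vanishes when these two weights are equal. Hence $|\partial_{z_i}\psi_k^M(z)|\le L_2/M$, and in the limit
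\begin{equation}\label{eq:flatface}
\partial_{z_i}\psi_k=0\quad\text{on }\{z_i=0\}.
\end{equation}

\emph{Step 2: Newton's formula.} Let $N>m$ and $\varepsilon\coloneqq1/N$. For $k\in\ii{0,N}$, let $f(k)\coloneqq\psi_k(\varepsilon,\dots,\varepsilon)$, and let $\Delta f(k)\coloneqq f(k+1)-f(k)$. If $k+p\le N$, then $\Delta^pf(k)$ is the iterated difference of $\psi_{k+p}$ between $0$ and $\varepsilon$ in its first $p$ variables. By \eqref{eq:flatface} and Taylor's formula in each of these variables,
\begin{equation}\label{eq:diff}
\Delta^pf(k)=\varepsilon^{2p}\int_{[0,1]^p}\prod_{i=1}^p(1-u_i)\,\big(\partial_{z_1}^2\cdots\partial_{z_p}^2\psi_{k+p}\big)(\varepsilon u,\varepsilon,\dots,\varepsilon)\dd u .
\end{equation}
Newton's formula reads
\[
\Phi_N(\mathbf u_N)=f(N)=\sum_{p=0}^m\binom Np\Delta^pf(0)+\sum_{k=0}^{N-m-1}\binom{N-1-k}m\Delta^{m+1}f(k).
\]
By \eqref{eq:diff}, the second sum is at most $\binom N{m+1}L_{2m+2}\varepsilon^{2m+2}\le L_{2m+2}\varepsilon^{m+1}$ in absolute value.

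In the first sum, $\binom Np\varepsilon^{2p}=\frac{\varepsilon^p}{p!}\prod_{l<p}(1-l\varepsilon)$ is a polynomial in $\varepsilon$ divisible by $\varepsilon^p$. For $k=0$, the integral in \eqref{eq:diff} is a smooth function of $\varepsilon$ that does not otherwise depend on $N$. We expand it to order $m-p$, which uses derivatives of $\psi_p$ of order at most $m+p+1\le2m+1$. This proves the claim for $N>m$. For $N\le m$, it follows from the bounds on $\Phi_N$ and on the $c_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:part}]
Let $\Phi_N(w)\coloneqq\E[F_N(w,X_T^{n,w})]$. This function is symmetric because the pairs $(X_0^i,B^i)$ are i.i.d. A particle of weight zero influences neither the other particles nor $F$, so $\Phi_{N+1}(w,0)=\Phi_N(w)$.

Since $n$ is finite, $X_T^{n,w}$ is a smooth function of $w$, of the initial conditions and of the Brownian increments, with derivatives of polynomial growth. We can thus differentiate under the expectation. For a set $S\subset\ii{1,a}$, write $\partial^S\coloneqq\prod_{j\in S}\partial_{\zeta_j}$. Then $\partial_{\zeta_1}\cdots\partial_{\zeta_a}\Phi_N(w)$ is a sum of a bounded number of terms
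\[
\sum_{I\in\ii{1,N}^l}\E\Big[(\partial^{S_0}\partial_IF_N)(w,X_T^{n,w})\big[\partial^{S_1}X_T^{i_1,n,w},\dots,\partial^{S_l}X_T^{i_l,n,w}\big]\Big].
\]
Here $\ii{1,a}$ is the disjoint union of $S_0,\dots,S_l$, and only $S_0$ may be empty. By H\"older's inequality, \eqref{eq:eval} and Lemma~\ref{lem:est}(1)--(2), each term is at most $C\tn F_{a,r}$. We conclude by Lemma~\ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bern}]
Let $\{Y_i\}$ be i.i.d.\ with law $\mu$, and let $\Phi_N(w)\coloneqq\E[\cU(\mu_Y^w)]$. By \eqref{eq:flat},
\[
\partial_{\zeta_1}\cdots\partial_{\zeta_a}\Phi_N(w)=\sum_I\zeta_{1,i_1}\cdots\zeta_{a,i_a}\,\E[\delta^a\cU(\mu_Y^w;Y_{i_1},\dots,Y_{i_a})].
\]
This is at most $CM_r(\mu)$ for some $r$ depending on $a$. By Lemma~\ref{lem:sym},
\[
\mathrm B_K\cU(\mu)=\sum_{j<q}c_jK^{-j}+\mathcal O(M_r(\mu)K^{-q}).
\]

It remains to check that $c_0=\cU(\mu)$. Let $\rho_k\coloneqq\frac1K\sum_{j\le k}\delta_{Y_j}+(1-\frac kK)\mu$. In $L^1$, we have
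\[
\cU(\rho_k)-\cU(\rho_{k-1})=\frac1K\int\delta\cU(\rho_{k-1};\cdot)\dd(\delta_{Y_k}-\mu)+\mathcal O(K^{-2}).
\]
The integral is centered. Summing over $k$, we get $\mathrm B_K\cU(\mu)\to\cU(\mu)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reg}}

We regard $Y$ as a vector $(Y^a)_{a\le Kd}$, with Malliavin matrix $\gamma$. Let $\bar Y\coloneqq(X_T^{i,\infty,\infty})_{i\le K}$, with Malliavin matrix $\bar\gamma$. We use two standard facts \cite[Propositions 1.3.16 and 1.5.7]{Nu}. First, $\rD H=0$ almost surely on $\{H=0\}$. Second, $\|\rD^j\rD^*u\|_p\le C\sum_{i\le j+1}\|\rD^iu\|_p$ for $p>1$.

\emph{Step 1: $\gamma$ is invertible with overwhelming probability.} Let $H$ be a smooth real random variable and let $p\ge4$ be even. By duality,
\[
\E[|\rD H|^p]=\E\Big[H\Big(|\rD H|^{p-2}\rD^*\rD H-\big\langle\rD(|\rD H|^{p-2}),\rD H\big\rangle\Big)\Big].
\]
H\"older's inequality then gives $\|\rD H\|_p^2\le C\|H\|_p(\|\rD H\|_p+\|\rD^2H\|_p)$. We apply this to $H=Y^a-\bar Y^a$. By Lemma~\ref{lem:est}(4), we have $\|H\|_p\le CR^{-12}$, and the derivatives of $H$ are bounded in $L^p$. So $\|\rD(Y-\bar Y)\|_p\le C\sqrt KR^{-6}\le CR^{-2}$, and for every $p$,
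\[
\Pb\big(|\rD(Y-\bar Y)|>R^{-1/2}\big)\le CR^{-p}.
\]

The matrix $\bar\gamma$ is block diagonal, and its $K$ blocks are copies of $\gamma_T$. By (N), its smallest eigenvalue is at least $4/R$ outside an event of probability $\mathcal O(R^{-p})$, for every $p$. Outside these two events, every unit vector $\xi$ satisfies $|\xi\cdot\rD Y|\ge2R^{-1/2}-R^{-1/2}$. Then $\gamma\ge R^{-1}$ and $|\gamma^{-1}|\le\sqrt{Kd}\,R\le R^2$. With the convention $|\gamma^{-1}|=\infty$ for singular $\gamma$, we have shown that
\begin{equation}\label{eq:bad}
\Pb(|\gamma^{-1}|>R^2)\le CR^{-p}\quad\text{for every }p .
\end{equation}

\emph{Step 2: integration by parts.} Let $\varphi,\tilde\varphi\colon[0,\infty]\to[0,1]$ be smooth. We take $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty]$, and $\tilde\varphi=1$ on $[0,2]$ and $\tilde\varphi=0$ on $[3,\infty]$. We set
\[
\chi\coloneqq\varphi(|(R^2\gamma)^{-1}|^2),\qquad\Gamma\coloneqq\tilde\varphi(|(R^2\gamma)^{-1}|^2)\gamma^{-1},\qquad u_a\coloneqq\sum_c\Gamma_{ac}\rD Y^c .
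\]
The maps $M\mapsto\varphi(|M^{-1}|^2)$ and $M\mapsto\tilde\varphi(|M^{-1}|^2)M^{-1}$, extended by $0$ to singular matrices, are smooth. Their derivatives of each order are bounded as multilinear maps, independently of the dimension. This follows from $\mathrm d(M^{-1})=-M^{-1}(\mathrm dM)M^{-1}$ and from the submultiplicativity of the Hilbert-Schmidt norm.

We say that $H$ has \emph{order} $e$ if $\|\rD^jH\|_p\le CR^{e+3j}$ for all $j$ and $p$. Orders add under products, and $\rD^*$ raises the order by $3$. By Lemma~\ref{lem:est}(4), we have $\|\rD^{j+1}Y\|_p\le C\sqrt K\le CR$ and $\|\rD^j(R^2\gamma)\|_p\le CR^2K\le CR^3$. By the chain rule, $\chi$ has order $0$, $\Gamma$ has order $2$, and $u_a$ has order $3$.

Let $H$ have order $e$ and vanish on the event $\{|(R^2\gamma)^{-1}|^2>2\}$. Outside this event, $\Gamma=\gamma^{-1}$. So, for smooth $g$ with derivatives of polynomial growth,
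\[
\E[\partial_ag(Y)H]=\E[g(Y)\rD^*(Hu_a)].
\]
The variable $\rD^*(Hu_a)=H\rD^*u_a-\langle\rD H,u_a\rangle$ has order $e+6$ and vanishes on the same event. We start from $H=\chi$ and iterate $2q$ times. The $q$-th power of the Laplacian is a sum of $(Kd)^q$ derivatives of order $2q$, so
\begin{equation}\label{eq:ibp}
|\E[\Delta^qg(Y)\chi]|\le CR^{13q}\|g(Y)\|_2 .
\end{equation}
A single integration by parts also shows that the measure $\E[\chi\mathbf 1_{Y\in\cdot}]$ is absolutely continuous \cite[Lemma 2.1.1]{Nu}.

\emph{Step 3: extrapolation.} For $t\in[0,1]$, let $g_t(y)\coloneqq\E[G(y+\sqrt t\,Z)]$ and $\phi(t)\coloneqq\E[g_t(Y)\chi]$. By \eqref{eq:eval}, $\|g_t(Y)\|_2\le C[G]_r$. As $t\to0$, $g_t\to G$ Lebesgue almost everywhere. By absolute continuity and dominated convergence, $\phi$ is continuous at $0$. For $t>0$, \eqref{eq:ibp} gives
\[
|\phi^{(q)}(t)|=2^{-q}|\E[\Delta^qg_t(Y)\chi]|\le CR^{13q}[G]_r .
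\]
By Taylor's formula at $0$ and the definition of the weights $\alpha_l$,
\[
\Big|\phi(0)-\sum_l\alpha_l\phi(s/l)\Big|\le C(sR^{13})^q[G]_r=CR^{-q}[G]_r .
\]
Finally, $|\E[g_t(Y)(1-\chi)]|\le CR^{-q}[G]_r$ by \eqref{eq:bad} and the Cauchy-Schwarz inequality. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}

Fix $m$ and $k\ge k_0$. Since $\theta\ge1$, there is a point $(y_k,z_k)\in\Lambda$ with both coordinates in $[\eta_k/2,\eta_k]$. The grid $\{(y_k/l,z_k/l');1\le l,l'\le q\}$ lies in $\Lambda_k$. Let $\Pi$ and $\Pi'$ be the Lagrange interpolation operators at these nodes, in the first and in the second variable. By scaling, their norms for the supremum over $\Lambda_k$ are bounded in terms of $q$. Let $Q_k\coloneqq\Pi\Pi'a$. Then
\[
a-Q_k=(\mathrm{Id}-\Pi)(a-P_k)+\Pi(\mathrm{Id}-\Pi')(a-P_k'),
\]
so $|a-Q_k|\le C\eta_k^{m+3/2}$ on $\Lambda_k$.

Let $c_{i,j}^k$ be the coefficients of the polynomial $Q_k$. Those of $Q_{k_0}$ are bounded. The polynomial $Q_{k+1}-Q_k$ is $\mathcal O(\eta_k^{m+3/2})$ on the grid of index $k+1$. By scaling,
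\[
|c_{i,j}^{k+1}-c_{i,j}^k|\le C\eta_k^{m+3/2-i-j}.
\]
If $i+j\le m+1$, then $c_{i,j}^k$ converges to a limit $C_{i,j}$, and $|c^k_{i,j}-C_{i,j}|\le C\eta_k^{m+3/2-i-j}$. If $i+j\ge m+2$, then $|c_{i,j}^k|\le C\eta_k^{m+3/2-i-j}$. Therefore
\[
\Big|a(y,z)-\sum_{i+j\le m+1}C_{i,j}y^iz^j\Big|\le C\eta_k^{m+3/2}\quad\text{on }\Lambda_k .
\]
We choose $k$ with $\eta_{k+1}<\max(y,z)\le\eta_k$, or let $k\to\infty$ if $y=z=0$. This gives the expansion. The same grids show that its coefficients are unique, so they do not depend on $m$. \qed

\section{Proofs of auxiliary results in Section~\ref{sec:calc}}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
If $g$ is of class $\sS$, then \eqref{eq:flat} and \eqref{eq:lip} give
\[
\partial_\zeta\{g(t,y,\mu_x^w)\}=\sum_j\zeta_j\,\delta g(t,y,\mu_x^w;x_j),\qquad\partial_j\{g(t,y,\mu_x^w)\}=w_j\nabla_v\delta g(t,y,\mu_x^w;x_j).
\]
The right-hand sides are continuous and are again built from functions of class $\sS$. So $f_i$ is smooth, and we may take the derivatives in $w$ first.

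By induction, each entry of $\partial_t^m\partial_J\partial_{\zeta_1}\cdots\partial_{\zeta_a}f_i$ is a sum of a bounded number of expressions
\[
\sum_{I\in\ii{1,N}^l}c_{I,J}\;g(t,x_{i_1},\dots,x_{i_l},\mu_x^w),\qquad\text{with}\quad\sum_{I,J}|c_{I,J}|\le C,
\]
where $g$ is a derivative of some $\delta^pf$. Indeed, $\partial_\zeta$ adds one summation index with weights $\zeta_j$. The derivative $\partial_j$ acts either on one of the $l$ explicit arguments, which determines $j$, or on the measure, which brings the factor $w_j$.

Since $M_r(\mu_x^w)=\sum_jw_j\jb{x_j}^r$, each function $g(t,x_{i_1},\dots,x_{i_l},\mu_x^w)$ has a bounded seminorm $[\cdot]_r$ for $r$ large enough. When $a=0$, every variable $v$ of $\delta^pf$ is differentiated at least once. So $g$ is then bounded if $f$ is of class $\sM_b^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
\emph{Step 1: a stability estimate.} For numbers $(z_i)$, we write $\bar z\coloneqq\sum_jw_jz_j$. Consider adapted processes with values in a Hilbert space such that
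\begin{equation}\label{eq:lin}
Y_t^i=\Xi_t^i+\int_0^t\beta_s^i\dd s+\int_0^t\varsigma_s^i\dd B_s^i .
\end{equation}
Let $y_i(t)\coloneqq\sup_{s\le t}\|Y_s^i\|_p$ be finite, and let $z_i\coloneqq\sup_t\|\Xi_t^i\|_p$. Suppose that $\|\beta_s^i\|_p+\|\varsigma_s^i\|_p\le C(y_i(s)+\bar y(s))$. We claim that
\begin{equation}\label{eq:stab}
y_i(T)\le C(z_i+\bar z).
\end{equation}
By the Burkholder-Davis-Gundy and Minkowski inequalities, $y_i(t)^2\le Cz_i^2+C\int_0^t(y_i^2+\bar y^2)\dd s$. Gronwall's lemma gives $y_i(t)\le Cz_i+C(\int_0^t\bar y^2\dd s)^{1/2}$. We average over $i$ and use Gronwall's lemma again to get $\bar y(T)\le C\bar z$. This proves \eqref{eq:stab}.

In the applications below, the finiteness of $y_i$ is classical since $N$ is fixed. Statement (1) follows from \eqref{eq:stab} and \eqref{eq:row}, once the integrals of $b_i(\cdot,w,0)$ and $\sigma_i(\cdot,w,0)$ are put in $\Xi^i$.

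\emph{Step 2: derivatives.} Let $\mathcal D$ be one of the operators $\partial_{\zeta_1}\cdots\partial_{\zeta_k}$, $\rD^k$ (both for $n<\infty$) or $\partial_J$ with $J\in\ii{1,N}^k$ (for $n=\infty$). Then $Y^i\coloneqq\mathcal DX^i$ satisfies \eqref{eq:lin} with
\[
\beta^i_s=\sum_j\partial_jb_i\,Y^j_{\tau_s},\qquad\varsigma^i_s=\sum_j\partial_j\sigma_i\,Y^j_{\tau_s}.
\]
By \eqref{eq:row}, the estimate \eqref{eq:stab} applies. The process $\Xi^i$ contains the Lebesgue and It\^o integrals of a bounded number of terms
\begin{equation}\label{eq:source}
\sum_{I\in\ii{1,N}^l}(\mathcal D_0\partial_If_i)(\tau_s,w,X_{\tau_s})\big[\mathcal D_1X_{\tau_s}^{i_1},\dots,\mathcal D_lX_{\tau_s}^{i_l}\big],\qquad f\in\{b,\sigma\}.
\end{equation}
Here the $k$ derivatives in $\mathcal D$ are split among $\mathcal D_0,\dots,\mathcal D_l$, and $\mathcal D_1,\dots,\mathcal D_l$ have orders between $1$ and $k-1$. The operator $\mathcal D_0$ acts on the explicit variable $w$ and only occurs for derivatives in the weights. We argue by induction on $k$, for all $p$ at once.

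For derivatives in the weights, \eqref{eq:source} is bounded in $L^p$ by H\"older's inequality, \eqref{eq:eval} and Lemma~\ref{lem:proj}. This proves (2).

For $\partial_J$, the process $\Xi^i$ also contains $\partial_Jx_i$. When $k=1$, we get $c_j^i\le C(\mathbf 1_{i=j}+w_j)$. When $k\ge2$, we bound \eqref{eq:source} in $L^p$ as in Step 1 of Section~\ref{sec:time}. This gives
\[
\sum_J[z_i]_r\le C\sum_{\{J_1,\dots,J_l\}}\ \max_{f\in\{b,\sigma\}}\sum_I[\partial_If_i]_{r'}\ \prod_{e=1}^l\max_j\sum_{J_e}[c_{J_e}^j]_{r'}\le C
\]
for suitable exponents $r,r'$, which vanish in the class $\sM_b^\infty$. With \eqref{eq:stab}, this proves (3).

For $\rD^k$, the terms \eqref{eq:source} are bounded as for the weights. The process $\Xi^i$ also contains $k$ terms in which one derivative falls on the integrator $B^i$. The $L^p$ norm of each of them is at most
\[
\Big(\int_0^T\big\|\rD^{k-1}\{\sigma_i(\tau_s,w,X_{\tau_s})\}\big\|_p^2\dd s\Big)^{1/2},
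\]
which is bounded by the chain rule and the induction hypothesis. So $\|\rD^kX_t^{i,n,N}\|_p\le C$ for finite $n$ and $N$.

\emph{Step 3: strong errors.} Let $N<\infty$. The moments of the i.i.d.\ processes $X^{i,n,\infty}$ are classically bounded uniformly in $n$. Let $\hat\mu_t$ be the empirical measure of the first $N$ of them, and let $W_t\coloneqq\sW_1(\hat\mu_t,\mu_t^{n,\infty})$. By \cite[Theorem 1]{FG}, $\E[W_t]\le CN^{-1/(d+2)}$.

Moving one particle changes $W_t$ by at most its displacement divided by $N$. So the $N$ martingale increments of $W_t-\E[W_t]$ are $\mathcal O(1/N)$ in $L^p$. Burkholder's inequality then gives $\|W_t\|_p\le CN^{-1/(d+2)}$.

We apply \eqref{eq:stab} to $Y^i=X^{i,n,N}-X^{i,n,\infty}$. The process $\Xi^i$ collects the error made by replacing $\mu^{n,\infty}$ with $\hat\mu$ in the coefficients of $X^{i,n,\infty}$. Hence $z_i\le CN^{-1/(d+2)}$.

Next we apply \eqref{eq:stab} to $Y^i=X^{i,n,N}-X^{i,\infty,N}$. Now $\Xi^i$ collects the error made by replacing $s$ with $\tau_s$ in the coefficients of $X^{i,\infty,N}$. Hence $z_i\le Cn^{-1/2}$. Letting $N\to\infty$ extends this bound to $N=\infty$.

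Finally, $\rD^k$ is a closed operator and $L^p$ is reflexive. So the bounds on the Malliavin derivatives extend to infinite $n$ or $N$. This proves (4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hor}]
If $g$ is of class $\sS$, then \eqref{eq:flat} and It\^o's formula give
\[
\frac{\mathrm d}{\mathrm dt}g(t,y,\mu_t)=\partial_tg(t,y,\mu_t)+\int\Big(b(t,v,\mu_t)\cdot\nabla_v+\frac12\sigma\sigma^\top(t,v,\mu_t):\nabla_v^2\Big)\delta g(t,y,\mu_t;v)\dd\mu_t(v).
\]
The right-hand side is again a function of class $\sS$ evaluated at $(t,y,\mu_t)$. So the fields $V_j$ are smooth, with derivatives of polynomial growth.

The rest is the usual argument; see \cite[Section 4]{Ha}. Let $J_t$ be the Jacobian of the SDE \eqref{eq:mkv} with the flow $(\mu_t)$ frozen. Both $J$ and $J^{-1}$ have moments of all orders. We have $\gamma_T=J_T\mathcal CJ_T^\top$, where, for a unit vector $\xi$,
\[
\xi\cdot\mathcal C\xi=\sum_{j=1}^d\int_0^TZ_{V_j}(t)^2\dd t,\qquad Z_V(t)\coloneqq\xi\cdot J_t^{-1}V(t,X_t).
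\]
By It\^o's formula,
\[
\mathrm dZ_V=\sum_{j=1}^dZ_{[V_j,V]}\dd B^{1,j}+\Big(Z_{\partial_tV+[V_0,V]}+\frac12\sum_{j=1}^dZ_{[V_j,[V_j,V]]}\Big)\mathrm dt .
\]
The $\frac13$-H\"older norm of each $Z_V$ has moments of all orders, uniformly in $\xi$. Call an event negligible if its probability is $\mathcal O(\varepsilon^p)$ for every $p$, uniformly in $\xi$.

Norris's lemma \cite[Lemma 4.11]{Ha} applies to It\^o processes whose coefficients have such H\"older norms. It gives $\vartheta>0$ such that, outside a negligible event, a process bounded by $\varepsilon$ has its drift and diffusion coefficients bounded by $\varepsilon^\vartheta$.

Suppose that $\xi\cdot\mathcal C\xi<\varepsilon$. By interpolation with the H\"older norm, the processes $Z_{V_j}$ are bounded by a positive power of $\varepsilon$ outside a negligible event. By Norris's lemma and induction, so are the $Z_V$ for $V\in\mathcal V_k$. For small $\varepsilon$, this contradicts the assumption at time $0$. So $\{\xi\cdot\mathcal C\xi<\varepsilon\}$ is negligible. By \cite[Lemma 2.3.1]{Nu}, $\mathcal C^{-1}$ has moments of all orders, and (N) follows.
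\end{proof}

\section{Proof of the uniformity in time in Theorem~\ref{thm:long}}\label{sec:long}

The horizon enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:est}, Proposition~\ref{prop:time} and the moments in (N). We show that these hold uniformly in $T\ge1$, with $h\le h_0$ in place of $1/n$. The proofs of Propositions~\ref{prop:part} and \ref{prop:reg} then give uniform constants as they stand. The theorem follows from Lemma~\ref{lem:poly} with $\theta=T$.

\emph{Step 1: a replacement for \eqref{eq:stab}.} Consider equations of the form
\begin{equation}\label{eq:ode}
\dot Y_t^i=\sum_jM_{ij}(\tau_t)Y_{\tau_t}^j+H_t^i,
\end{equation}
where $M_{ij}$ is a value of $\partial_jb_i$, or an average of such values along a segment. Then $M_{ij}=\mathbf 1_{i=j}M_i+w_jM'_{ij}$. Here $M_i$ is bounded and satisfies $\xi\cdot M_i\xi\le-\lambda|\xi|^2$, and $M'_{ij}$ has operator norm at most $\lambda'$.

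Fix $\lambda_1\in(\lambda',\lambda)$. We choose $h_0\le1$ such that $\mathrm{Id}+uM_i$ has operator norm at most $1-\lambda_1u$ for $u\le h_0$. Let $y_i(t)\coloneqq\|Y_t^i\|_p$ and $z_i(t)\coloneqq\|H_t^i\|_p$. For $u\in[0,h]$,
\[
y_i(t_k+u)\le(1-\lambda_1u)y_i(t_k)+\lambda'u\,\bar y(t_k)+\int_{t_k}^{t_k+u}z_i(s)\dd s .
\]
Let $c\coloneqq(\lambda_1-\lambda')/2$ and $v_i\coloneqq y_i+(1+\lambda'/c)\bar y$. Adding the averaged inequality, we get
\[
v_i(t_k+u)\le(1-cu)v_i(t_k)+C\int_{t_k}^{t_k+u}(z_i+\bar z)(s)\dd s .
\]
For $n=\infty$, the same inequality holds in differential form. Hence
\begin{equation}\label{eq:decay}
y_i(t)\le Ce^{-ct}(y_i+\bar y)(0)+C\int_0^te^{-c(t-s)}(z_i+\bar z)(s)\dd s .
\end{equation}

\emph{Step 2: Lemma~\ref{lem:est}.} Let $O^i$ solve $\mathrm dO_t^i=-O_{\tau_t}^i\dd t+\sigma\dd B_t^i$ from $0$. It is Gaussian, $\|O_t^i\|_p$ and $|\rD O_t^i|$ are bounded, and $\rD^2O^i=0$. The process $Y\coloneqq X-O$ solves \eqref{eq:ode} with $H_t^i=b_i(w,O_{\tau_t})+O_{\tau_t}^i$. So \eqref{eq:decay} gives (1).

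The process $\rD^k(X-O)$ solves \eqref{eq:ode} with a source made of $\rD^kO^i$, of $\sum_j\partial_jb_i\,\rD^kO^j$ and of the terms \eqref{eq:source}. The derivatives of $X$ in the weights solve \eqref{eq:ode} with the source \eqref{eq:source}. In both cases, the source is bounded in $L^p$ by induction. These bounds, like the moment bounds, pass to infinite $n$ or $N$ for each fixed $T$.

The two differences in Step 3 of the proof of Lemma~\ref{lem:est} solve \eqref{eq:ode}, with sources of size $N^{-1/(d+2)}$ and $h^{1/2}$ in $L^p$. This gives (2) and (4).

Finally, $\partial_JX^{s,x}$ solves \eqref{eq:ode} from time $s$. The source vanishes for $k=1$. For $k\ge2$, it is given by \eqref{eq:source}, and each term contains derivatives of lower order. By induction and \eqref{eq:decay}, statement (3) holds for every $c'<c$ with
\[
c_J^i(x)\coloneqq\sup_{s\le t}e^{c'(t-s)}\|\partial_JX_t^{i,s,x}\|_p .
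\]

\emph{Step 3: Proposition~\ref{prop:time}.} Let $0<c''<c'<c$ and $\omega_{c'}(t)\coloneqq e^{c'(T-t)}$. We repeat Step 1 of Section~\ref{sec:time} with the new functions $c_J^i$. We have
\[
\int_t^Te^{-c'(T-s)}\dd s\le C,\qquad\int_t^Te^{-c'(T-s)}e^{-c'(s-t)}\dd s\le Ce^{-c''(T-t)}.
\]
So \eqref{eq:kolm} is replaced, for $k\ge2$, by
\[
[u]_*+\sum_j\|\omega_{c''}\partial_ju\|_{k-1,*}+\|\omega_{c''}\partial_tu\|_{k-2,*}\le C\big(\|F\|_{k,r}+\|\omega_{c'}g\|_{k,r}\big).
\]
For $l\ge1$, the operator $\mathrm A_l$ has no term of order zero. By induction in \eqref{eq:match}, with a slightly smaller rate at each stage, the functions $u_j$ are bounded in $[\cdot]_*$ and their derivatives decay exponentially in $T-t$. The remainder in \eqref{eq:onestep} only involves derivatives. The error of the $k$-th step is therefore at most
\[
Ch^{m+2}e^{-c''(T-t_k)}\|F\|_{4m+4,r}
\]
for some $c''>0$. The sum over $k$ is at most $Ch^{m+1}\|F\|_{4m+4,r}$, uniformly in $T$.

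\emph{Step 4: invertible $\sigma$.} Let $J_{t,T}$ be the Jacobian between times $t$ and $T$ of \eqref{eq:mkv} with the flow $(\mu_t)$ frozen. Then
\[
\gamma_T\ge\int_{T-1}^TJ_{t,T}\,\sigma\sigma^\top J_{t,T}^\top\dd t .
\]
As $\sigma$ is constant and $\nabla_xb$ is bounded, $J_{t,T}^{-1}$ is bounded for $t\in[T-1,T]$. So $\gamma_T^{-1}$ is bounded uniformly in $T\ge1$ when $\sigma$ is invertible. \qed

\end{document}
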